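\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Un}{U}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\End}{End}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Perturbed generators of the unitary group]{Perturbed generators of the
unitary group:\\ polynomial diameter and spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g$, $h$ generate a dense subgroup of $\SU(n)$. By the Solovay--Kitaev
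theorem, words of length $K(\log 1/\epsilon)^c$ in $g$ and $h$ form an
$\epsilon$-net, but the theorem gives no control over $K$. Babai's conjecture
for finite simple groups suggests that $K$ should normally be polynomial in $n$.

We prove that (a) $K$ is polynomial in $n/\sigma$, with high probability, after
a random perturbation of size $\sigma$ of an \emph{arbitrary} pair, and that
(b) for \emph{every} pair with spectral gap at least $\gamma$ on tensors of
degree $2$, $K$ is at most $n^{6+o(1)}/(\gamma\rho)$, where $\rho$ is the
distance to a finite, well-separated set of exceptional conjugacy classes of
pairs. Exceptions do occur, and the factor $1/\rho$ is sharp. For perturbed
expanders we obtain $K=O(n^2(\log n)^c)$, which is optimal up to the logarithms.

The proofs combine a rigidity principle (two nearby non-conjugate pairs cannot
both be slow) with the method of Helfgott, Seress and Zuk, in which expansion in
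bounded degree is used to make commutators contract.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Results}
Let $G=\SU(n)$, $n\geq 2$, and let $S=(g,h)\in G\times G$. Write $W_\ell(S)$ for
the set of products of at most $\ell$ of the elements $g^{\pm1}$, $h^{\pm1}$.
For $0<\epsilon\leq 1/2$, the \emph{$\epsilon$-diameter} $\diam_\epsilon(S)$ is
the least $\ell$ such that every element of $G$ is within $\epsilon$ of
$W_\ell(S)$ in the operator norm $\|\cdot\|$. If there is no such $\ell$, it is
infinite.

Babai's conjecture \cite{BS92} predicts that a non-abelian finite simple group
of order $N$ has diameter $(\log N)^{O(1)}$ with respect to any generators. Its
counterpart for $G$ is the bound
\begin{equation}\label{eq:babai}
\diam_\epsilon(S)\leq (n\log(1/\epsilon))^{O(1)}.
\end{equation}
The Solovay--Kitaev theorem takes care of the dependence on $\epsilon$; the
problem is the dependence on $n$. Now \eqref{eq:babai} cannot hold for all pairs
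generating a dense subgroup, since a pair lying very close to a proper closed
subgroup takes a long time to move away from it. Our first result says that
\eqref{eq:babai} does hold for most pairs in any neighborhood of
inverse-polynomial size of any given pair.

We give the $n\times n$ matrices the norm $|X|=(\tr(X^*X)/n)^{1/2}$, and write
$\dist$ for the resulting bi-invariant Riemannian distance on $G$. Balls are
taken with respect to $\dist$.

\begin{thm}\label{thm:smooth}
Let $g_0,h_0\in G$ be arbitrary, and let $0<\sigma,p\leq 1/2$. Choose $g$ and $h$
independently and uniformly from the balls of radius $\sigma$ around $g_0$ and
$h_0$. Then, with probability at least $1-p$, the pair $S=(g,h)$ satisfies
\[\diam_\epsilon(S)\ll \left(\frac{n}{\sigma p}\right)^{C}
\left(\log \frac1\epsilon\right)^{c}\qquad\text{for all $0<\epsilon\leq 1/2$.}\]
\end{thm}
(Throughout, $A\ll B$ and $A=O(B)$ both mean that $|A|$ is at most a constant
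times $B$. That constant is absolute unless we indicate otherwise, and so are
$C$, $c$, $C_1$, $c_0$, $c_1$, $c_2$.)

Behind this theorem there is a deterministic one. For $t\geq 1$, let $\pi_t$ be
the representation $x\mapsto (x\otimes\bar x)^{\otimes t}$ of $G$. The
\emph{spectral gap in degree $t$}, written $\gamma_t(S)$, is $1$ minus the
largest eigenvalue of
\[\tfrac14\left(\pi_t(g)+\pi_t(g^{-1})+\pi_t(h)+\pi_t(h^{-1})\right)\]
on the orthogonal complement of the $G$-invariant vectors. It is non-increasing
in $t$. Neither $\gamma_t$ nor $\diam_\epsilon$ changes when $S$ is conjugated,
and so we measure the distance between $S=(g,h)$ and $S'=(g',h')$ by
\[\rho(S,S')=\min_{x\in G}
\left(\dist(g,xg'x^{-1})^2+\dist(h,xh'x^{-1})^2\right)^{1/2}.\]

\begin{thm}\label{thm:det}
For every $n\geq 2$ and $0<\gamma\leq 1$ there is a finite set
$\mathcal{E}\subset G\times G$, whose elements are at $\rho$-distance at least
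$c_0\gamma^2n^{-7}$ from each other, such that every pair $S$ with
$\gamma_2(S)\geq\gamma$ and $\rho(S,\mathcal E)>0$ satisfies
\[\diam_\epsilon(S)\ll \frac{n^6}{\gamma\,\rho(S,\mathcal{E})}
\left(\log\frac n\epsilon\right)^{c}\qquad\text{for all $0<\epsilon\leq 1/2$.}\]
Here $c_0>0$.
\end{thm}

Thus, among pairs with an inverse-polynomial gap in degree $2$, the bound
\eqref{eq:babai} can fail only at superpolynomially small distance from one of a
finite number of isolated conjugacy classes.

Some exceptional set is needed. A pair $S_0$ may generate a finite group $H$ and
yet have $\gamma_2(S_0)>0$; the binary icosahedral subgroup of $\SU(2)$ is the
simplest example. If $\rho(S,S_0)=\delta$, then $W_\ell(S)$ lies within
$\ell\delta$ of a conjugate of $H$, so that $\diam_\epsilon(S)\gg_H 1/\delta$ for
$\epsilon$ small enough. Hence the power of $\rho(S,\mathcal E)$ in
Theorem~\ref{thm:det} cannot be lowered.

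Counting words shows that $\diam_\epsilon(S)\gg n^2$ for every $S$. Given
expansion in degree $4$, a perturbation of size about $1/n$ is enough to reach
this bound, up to logarithms. By a \emph{Gaussian element} of the Lie algebra
$\g=\mathfrak{su}(n)$ we mean a centered Gaussian vector $X$ with scalar
covariance and $\E|X|^2=1$.

\begin{thm}\label{thm:sharp}
Fix $0<\gamma\leq 1$. Let $S=(g,h)$ be any pair with $\gamma_4(S)\geq\gamma$, and
let $0<\delta\leq 1/(n(\log n)^3)$. Put
$S_\delta=(e^{\delta X}g,e^{\delta X'}h)$, where $X$, $X'$ are independent
Gaussian elements of $\g$. Then, with probability $1-o(1)$ as $n\to\infty$,
uniformly in $S$ and $\delta$,
\[\diam_\epsilon(S_\delta)\ll_\gamma \frac n\delta
\left(\log\frac n\epsilon\right)^{c}\qquad\text{for all $0<\epsilon\leq 1/2$.}\]
In particular, a Haar-random pair has, with probability $1-o(1)$,
$\epsilon$-diameter $O(n^2(\log(n/\epsilon))^{c+3})$ for all $0<\epsilon\leq1/2$.
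\end{thm}

These bounds turn a gap in bounded degree into a gap in every degree.

\begin{cor}\label{cor:gap}
Under the hypotheses of Theorem~\ref{thm:det},
\[\gamma_t(S)\gg
\frac{\gamma^2\rho(S,\mathcal E)^2}{n^{12}(\log 2nt)^{2c}}
\qquad\text{for all $t\geq1$.}\]
Under those of Theorem~\ref{thm:smooth}, with probability at least $1-p$, we have
$\gamma_t(S)\gg (\sigma p/n)^{2C}(\log 2t)^{-2c}$ for all $t\geq 1$.
\end{cor}

The proofs have two stages. In \S\ref{sec:coarse} we evaluate the same word $w$
at two nearby pairs $S$ and $S'$, and show that $w(S')w(S)^{-1}$ can be steered
to any target. The two pairs must then have many well-separated short words
between them. This leads to a net of constant mesh in the distance $\dist$.

Such a net is very coarse: for $n$ large, the subgroup $\SU(n-1)$ is already one.
In \S\ref{sec:diam} we refine it, using the main idea of Helfgott, Seress and Zuk
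\cite{HSZ}. They conjugate a permutation by a random word of logarithmic length;
expansion on tuples makes the support of the conjugate behave like a random set,
so that proportions of moved points multiply when a commutator is taken. Here
$|x-1|^2$ plays the role of the proportion of points moved by $x$, and we apply
the idea to the \emph{errors} in the Solovay--Kitaev recursion.

Two matters are left open. We do not identify the set $\mathcal E$; in
particular, we do not know whether the only exceptions needed are pairs that
generate finite groups. Moreover, we prove that short words exist, but give no
fast algorithm for finding them.

\subsection{Relation to the previous literature}
It is classical that almost every pair generates a dense subgroup of $G$; see
\cite{Llo} for the statement in terms of quantum gates. For the Solovay--Kitaev
theorem, see \cite{KSV}, \cite{DN}, and, for an improved exponent, \cite{Kup}.
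For pairs with algebraic entries the exponent is $1$, by \cite{BG} and
\cite{HRC}. Varj\'u \cite{Var} proved that $\gamma_t$ decays at most like a power
of $\log t$. In all of these results, the constants depend on $n$ and on the
generators, and no polynomial bound is given for them.

For Haar-random pairs, Hastings and Harrow \cite[Thm.~6]{HH} showed that, for
each fixed $t$,
\begin{equation}\label{eq:hh}
\gamma_t(S)\geq 1-\tfrac{\sqrt3}{2}-o(1)\quad\text{with probability $1-o(1)$,}
\end{equation}
and they pointed out that a gap in high enough degree would give short
approximations. Their result allows $t$ to grow like a small power of $n$, as do
the strong convergence theorems of \cite{MdlS} and \cite{CGVvH}, which extend
\cite{BC}. However, the passage from a gap to a net in \cite{OSH} calls for $t$
of order about $n^{5/2}$. A gap in all degrees is conjectured in \cite{DS}. We
know of no published polynomial bound on the diameter of a Haar-random pair, and
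of none that is valid near an arbitrary pair.

Recently, Anshu, Balasubramanian, Haferkamp, Harrow and Tan \cite{ABHHT},
building on \cite{BH}, have constructed subsets of $\SU(n)$ of bounded size with
a spectral gap independent of $n$ and $t$. That gap is better than ours, but it
concerns specially built generators.

As for finite groups, polynomial bounds for random generators can be found in
\cite{HSZ} and its references for symmetric groups, and in \cite{EJ} for
classical groups. The commutator procedure in \cite{HSZ} comes from Babai, Beals
and Seress \cite{BBS}.

We borrow some further ideas. Theorem~\ref{thm:smooth} is a smoothed analysis in
the sense of Spielman and Teng \cite{ST}. The description of nearby
representations by cocycles is due to Weil \cite{Weil}, and
Proposition~\ref{prop:two} can be read as a quantitative form of the rigidity of
representations of finite groups. Harmonic cocycles are a standard tool in the
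study of growth; see, e.g., \cite{Oz}. Writing a given element as a product of
two uniformly distributed ones, as we do in Proposition~\ref{prop:refine}, is the
self-correction device of \cite{BLR}.

\subsection{Notation and standard facts}
Let $d=\dim G=n^2-1$, and let $\vol$ be the Haar probability measure on $G$. We
have $|X|\leq\|X\|\leq\sqrt n|X|$ and $|x-y|\leq\dist(x,y)$. Every element of $G$
has a logarithm in $\g$ of operator norm at most $2\pi$, so $\dist\leq2\pi$. On
$\g^k$ and $G^k$ we use the product Euclidean and Riemannian structures, and we
let $\|\cdot\|$ be the largest of the $k$ operator norms. We embed $G$ in $G^k$
diagonally.

The exponential map is $1$-Lipschitz. On $\{X\in\g:\|X\|\leq1\}$ it is injective,
and the singular values of its differential are at least $1/2$. Moreover, if
$B_r$ is a ball of radius $r$, then $\vol(B_r)/r^d$ is non-increasing in $r$, by
the Bishop--Gromov inequality. Hence
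\begin{equation}\label{eq:ball}
(r/2\pi)^d\leq\vol(B_r)\leq(2\sqrt n\,r)^d\qquad(0<r\leq2\pi).
\end{equation}
In particular, an $r$-separated subset of $G$ has at most $(4\pi/r)^d$ elements,
and a maximal one is an $r$-net. We will also use concentration of measure
(\cite{GM}, \cite[\S4.4]{AGZ}): there is a $c_1>0$ such that, for every
$1$-Lipschitz $f:G\to\mathbb R$ and every $r\geq0$,
\begin{equation}\label{eq:conc}
\vol\left\{x:\left|f(x)-\textstyle\int f\right|\geq r\right\}\leq 2e^{-c_1n^2r^2}.
\end{equation}

Given $0<\gamma\leq1$, we always set $m=\lceil20\gamma^{-1}\log n\rceil$. A
\emph{letter} is one of the two generators of the free group $F_2$ or one of
their inverses, and $w(S)$ is the value of $w\in F_2$ at $S$. A \emph{short
random word} is a product of $m$ independent factors, each of them equal to the
identity with probability $1/2$, and to a uniformly chosen letter otherwise. Let
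$a$ be the value at $S$ of such a word. If $\gamma_t(S)\geq\gamma$, then
\begin{equation}\label{eq:design}
\left\|\E\,\pi_t(a)-\int_G\pi_t\right\|\leq(1-\gamma/2)^m\leq n^{-10}.
\end{equation}
For $j\leq t$, the representation $\Ad^{\otimes j}$ is contained in $\pi_t$.
Therefore, for $X,Z\in\g^k$,
\begin{equation}\label{eq:mom}
\left|\E\langle\Ad(a)X,Z\rangle^j-\int_G\langle\Ad(x)X,Z\rangle^j\,dx\right|
\leq n^{-10}|X|^j|Z|^j.
\end{equation}
By Schur orthogonality,
\begin{equation}\label{eq:schur}
\int_G\langle\Ad(x)X,Z\rangle^2\,dx=\frac1d\sum_{i,j=1}^k
\langle X_i,X_j\rangle\langle Z_i,Z_j\rangle .
\end{equation}
In particular, if $k=1$ and $\gamma_2(S)\geq\gamma$, then
\begin{equation}\label{eq:second}
\E\langle\Ad(a)X,Z\rangle^2\geq|X|^2|Z|^2/n^2 .
\end{equation}

\section{Construction of coarse nets}\label{sec:coarse}

Let $\eta_0>0$ be a small absolute constant, to be fixed in the proof of
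Proposition~\ref{prop:refine}. (That proof uses no result from this section.) Let
$L(S)$ be the least $\ell$ such that every element of $G$ is at distance less
than $\eta_0$ from $W_\ell(S)$, with $L(S)=\infty$ if there is none. Our aim here
is to bound $L$.

We will approach our targets greedily, by means of the following remark.

\begin{lem}\label{lem:step}
Let $y\in G^k$ be at distance $r>0$ from $1$, and write $y=e^{rZ}$ with $|Z|=1$.
Let $\xi\in\g^k$ satisfy $|\xi|\leq\Lambda$ and
$\langle\xi,Z\rangle\geq\lambda>0$. If $r\geq\Lambda^2/\lambda$, then
$\dist(e^\xi,y)\leq r-\lambda/2$.
\end{lem}
\begin{proof}
We have $r\geq\lambda$, since $\Lambda\geq\lambda$. As the exponential map is
$1$-Lipschitz,
\[\dist(e^\xi,y)^2\leq|rZ-\xi|^2\leq r^2-2r\lambda+\Lambda^2\leq r^2-r\lambda
\leq(r-\lambda/2)^2.\qedhere\]
\end{proof}

Fix $S=(g,h)$. A \emph{cocycle} is a map $b:F_2\to\g^k$ such that
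$b(wv)=b(w)+\Ad(w(S))b(v)$. Its values $X$, $X'$ at the two generators can be
chosen freely, and they determine it. We call $b$ \emph{harmonic} if its values
at the four letters sum to zero, that is, if
\[X-\Ad(g^{-1})X+X'-\Ad(h^{-1})X'=0.\]
Equivalently, $(X,X')$ is orthogonal to
\[\partial V:=(V-\Ad(g)V,\;V-\Ad(h)V)\qquad\text{for all $V\in\g^k$.}\]

\begin{prop}\label{prop:steer}
There is a constant $C_1$ such that the following holds. Let
$\hat S=(\hat g,\hat h)\in G^k\times G^k$. Let $b$ be a harmonic cocycle whose
values $X$, $X'$ at the generators satisfy
\[\|X\|,\|X'\|\leq\beta,\qquad
\|\hat gg^{-1}-1-X\|,\ \|\hat hh^{-1}-1-X'\|\leq\beta^2.\]
Let $u$ be a short random word and $s$ an independent uniform letter. Assume that
\begin{equation}\label{eq:spread}
\E\,|\langle\Ad(u(S))b(s),Z\rangle|\geq\lambda>0
\quad\text{for every unit vector $Z\in\g^k$,}
\end{equation}
and that $\eta:=C_1km^2\beta^2/\lambda$ is at most $1$. Then every element of
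$G^k$ is within distance $\eta$ of $w(\hat S)w(S)^{-1}$ for some word $w$ of
length $O(\sqrt k\,m/\lambda)$.
\end{prop}
\begin{proof}
Squaring \eqref{eq:spread} and summing over an orthonormal basis of $\g^k$, we
get $kd\lambda^2\leq k\beta^2$. Together with $\eta\leq1$, this gives
$m\beta\leq2/(C_1n)$, and also $\lambda\leq1$.

Write $Y(w)=w(\hat S)w(S)^{-1}$, so that
\begin{equation}\label{eq:cocycle}
Y(wv)=Y(w)\cdot w(S)Y(v)w(S)^{-1}.
\end{equation}
The inequality $\|Y(s)-1-b(s)\|\leq\beta^2$ holds for the generators by
assumption. It follows for their inverses on taking adjoints and conjugating. Let
$v$ be a word of length at most $m+1$. By \eqref{eq:cocycle},
\[\|Y(v)-1-b(v)\|\ll m^2\beta^2 .\]
Let $\xi(v)$ be the principal logarithm of $Y(v)$. Then $\|\xi(v)\|\ll m\beta$,
and so $\|\xi(v)\|<2\pi/n$ if $C_1$ is large. The trace of each component of
$\xi(v)$ lies in $2\pi i\mathbb Z$, and so it vanishes. Thus $\xi(v)\in\g^k$.
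Moreover, $|\xi(v)-b(v)|\ll\sqrt k\,m^2\beta^2$, so that, for $C_1$ large,
\begin{equation}\label{eq:xi}
|\xi(v)-b(v)|\leq\lambda/4,\qquad|\xi(v)|\leq\Lambda,\quad
\text{where }\Lambda\ll\sqrt k\,m\beta .
\end{equation}

We claim that we can move in any direction. Given a unit vector $Z$, let $M$ be
the maximum of $\langle b(v),Z\rangle$ over all words $v$ of length at most
$m+1$. The function $\psi(v)=M-\langle b(v),Z\rangle$ is non-negative on these
words. Since $b$ is harmonic, $\E\,b(u)=\E\,b(us)=0$. Hence, by
\eqref{eq:spread},
\[\lambda\leq\E|\psi(us)-\psi(u)|\leq\E\,\psi(us)+\E\,\psi(u)=2M.\]
By \eqref{eq:xi}, some $v$ of length at most $m+1$ has
$\langle\xi(v),Z\rangle\geq\lambda/4$, as claimed.

Now let $y\in G^k$, and suppose that $r=\dist(Y(w),y)$ is at least
$4\Lambda^2/\lambda$. The element $y'=w(S)^{-1}Y(w)^{-1}y\,w(S)$ is at distance
$r$ from $1$, and, by \eqref{eq:cocycle}, $\dist(Y(wv),y)=\dist(e^{\xi(v)},y')$.
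By the claim and Lemma~\ref{lem:step}, we can choose $v$ so that this is at most
$r-\lambda/8$.

We start from the empty word, for which $r\leq2\pi\sqrt k$. After
$O(\sqrt k/\lambda)$ steps we have $r<4\Lambda^2/\lambda$, and this is at most
$\eta$ if $C_1$ is large.
\end{proof}

The words just constructed involve two pairs at once. We will now see that one of
the two pairs must be good by itself.

\begin{prop}\label{prop:two}
There is a constant $c_0>0$ such that the following holds. Let $S$, $S'$ be pairs
with $\gamma_2(S),\gamma_2(S')\geq\gamma$, and suppose that $\delta=\rho(S,S')$
satisfies $0<\delta\leq c_0\gamma^2n^{-7}$. Then
\[\min(L(S),L(S'))\ll n^6m/\delta .\]
\end{prop}
\begin{proof}
We may conjugate $S'$ so that the minimum defining $\rho(S,S')$ is attained at
$x=1$. Then $S'=(e^Xg,e^{X'}h)$ with $|X|^2+|X'|^2=\delta^2$. For $V\in\g$,
\[\dist(g,e^{tV}e^Xge^{-tV})^2=\dist(1,e^{tV}e^Xe^{-t\Ad(g)V})^2,\]
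and, by Gauss's lemma, this has derivative $2\langle X,V-\Ad(g)V\rangle$ at
$t=0$. The same holds for $h$ and $X'$. By minimality, $(X,X')$ is orthogonal to
$\partial V$. Thus $X$ and $X'$ define a harmonic cocycle $b$.

We apply Proposition~\ref{prop:steer} with $k=1$, $\hat S=S'$ and
$\beta=\sqrt n\,\delta$. The random variable $\langle\Ad(u(S))b(s),Z\rangle$ is
bounded by $\delta$, and, by \eqref{eq:second}, its second moment is at least
$\delta^2/(2n^2)$. So \eqref{eq:spread} holds with $\lambda=\delta/(2n^2)$, and
\[\eta=2C_1m^2n^3\delta\ll c_0n^{-3}.\]
Let $\eta_1=c_2n^{-3}$, with $c_2>0$ small, and take $c_0$ so small that
$\eta\leq\eta_1$. We conclude that $W_\ell(S')W_\ell(S)^{-1}$ is an $\eta_1$-net
in $G$ for some $\ell\ll n^2m/\delta$.

Let $P\subset W_\ell(S)$ and $P'\subset W_\ell(S')$ be maximal
$\eta_1$-separated subsets. Then $P'P^{-1}$ is a $3\eta_1$-net, and so, by
\eqref{eq:ball},
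\[\#P\cdot\#P'\geq(6\sqrt n\,\eta_1)^{-d}.\]
Put $r=8\pi(6\sqrt n\,\eta_1)^{1/2}$, and fix $c_2$ so that $nr<\eta_0$ for all
$n$. One of $P$, $P'$ has at least $(8\pi/r)^d$ elements, and hence is not
$r$-separated. Thus, for $T=S$ or for $T=S'$, there is an element
\[z=e^U\in W_{2\ell}(T),\qquad U\in\g,\quad\eta_1\leq|U|\leq r .\]

We finish by using the conjugates of $z$, much as one uses the conjugates of a
$3$-cycle. By \eqref{eq:second}, for every unit vector $Z$ there are an
$a\in W_m(T)$ and a sign such that $\langle\pm\Ad(a)U,Z\rangle\geq|U|/n$. Apply
Lemma~\ref{lem:step} with $\Lambda=|U|$ and $\lambda=|U|/n$. We find that any
element at distance at least $n|U|$ from a target can be brought $|U|/(2n)$
closer to it by multiplying on the right by some $az^{\pm1}a^{-1}$.

After $O(n/\eta_1)=O(n^4)$ such steps, the distance is less than
$n|U|<\eta_0$. Each step is a word of length at most $2\ell+2m$ in $T$. Hence
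$L(T)\ll n^6m/\delta$.
\end{proof}

With a single perturbation, we could only guarantee the square root of the number
of points in a net. With $k$ perturbations, the loss is shared among all $k$, and
concentration of measure makes up for it.

\begin{prop}\label{prop:many}
Under the hypotheses of Theorem~\ref{thm:sharp}, $L(S_\delta)\ll_\gamma nm/\delta$
with probability $1-o(1)$, uniformly in $S$ and $\delta$.
\end{prop}
\begin{proof}
Let $k$ be a large absolute constant. In this proof, implied constants may depend
on $k$ and $\gamma$, and $n$ is large. Take $k$ independent copies $(X_j,X_j')$
of $(X,X')$.

Since $\gamma_1(S)\geq\gamma$, we have $|\partial V|^2\geq4\gamma|V|^2$ for
$V\in\g$. Hence the orthogonal complement $\mathcal H$ of $\partial\g$ in
$\g\times\g$ has dimension $d$. Write
\[(X_j,X_j')=(H_j,H_j')+\partial V_j,\qquad(H_j,H_j')\in\mathcal H .\]
With probability $1-o(1)$, both of the following statements hold.
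\begin{enumerate}
\item[(i)] The Gram matrix of the $k$ vectors $(H_j,H_j')$ has all of its
eigenvalues at least $1/2$.
\item[(ii)] All of $X_j$, $X_j'$, $H_j$, $H_j'$, $V_j$ have operator norm $O(1)$.
\end{enumerate}
Indeed, the $(H_j,H_j')$ are independent Gaussian vectors with covariance $1/d$
times the identity in a space of dimension $d$, and so their Gram matrix tends in
probability to the identity. As for (ii), each matrix $A$ in the list is a
centered Gaussian vector in $\g$ whose covariance has norm $O(1/d)$. For a unit
vector $v\in\C^n$, then, $iv^*Av$ is a real Gaussian of variance $O(1/n)$. Now
$\|A\|\leq2\max_v|v^*Av|$, where $v$ runs over a $1/4$-net of the sphere with at
most $9^{2n}$ points, and (ii) follows from the union bound.

Assume (i) and (ii). Let
\[S_j=\left(e^{-\delta V_j}e^{\delta X_j}g\,e^{\delta V_j},\;
e^{-\delta V_j}e^{\delta X_j'}h\,e^{\delta V_j}\right),\]
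and let $\hat S\in G^k\times G^k$ have components $S_1,\dots,S_k$. Let $b$ be the
harmonic cocycle with values $(\delta H_j)_j$ and $(\delta H_j')_j$ at the
generators. By (ii),
\[e^{-\delta V_j}e^{\delta X_j}e^{\delta\Ad(g)V_j}=1+\delta H_j+O(\delta^2)\]
in operator norm, and similarly for $h$. So the first hypothesis of
Proposition~\ref{prop:steer} holds with $\beta\ll\delta$.

Let $Z\in\g^k$ be a unit vector, and put $\zeta=\langle\Ad(u(S))b(s),Z\rangle$.
By \eqref{eq:mom}, \eqref{eq:schur} and (i),
\[\E\,\zeta^2\geq\delta^2/(4d)-O(\delta^2n^{-10})\gg\delta^2/n^2 .\]
For each letter $s$, the function $x\mapsto\langle\Ad(x)b(s),Z\rangle$ on $G$ has
mean zero and Lipschitz constant at most $2\sqrt k\,\|b(s)\|\ll\delta$. By
\eqref{eq:conc} and the case $j=4$ of \eqref{eq:mom}, it follows that
$\E\,\zeta^4\ll\delta^4/n^4$. H\"older's inequality now gives
\[\E|\zeta|\geq(\E\,\zeta^2)^{3/2}(\E\,\zeta^4)^{-1/2}\gg\delta/n .\]
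Hence Proposition~\ref{prop:steer} applies, with
$\eta\ll m^2n\delta\ll1/\log n$, and with words of length at most some
$\ell\ll nm/\delta$ that does not depend on the random choices.

Put $\theta=\eta_0/7$; we may assume that $\eta\leq\theta$. Let $P$ be a
$\theta$-net in $G$ with at most $(4\pi/\theta)^d$ elements, and let $N_j$ be the
closed $2\theta$-neighborhood of $W_\ell(S_j)$. Given $(y_1,\dots,y_k)\in G^k$,
take the word $w$ provided by Proposition~\ref{prop:steer}, and take $x\in P$
within $\theta$ of $w(S)$. Then $y_jx\in N_j$ for all $j$. Thus $G^k$ is covered
by $\#P$ translates of $N_1\times\dots\times N_k$, and so, for some $j$,
\[\vol(N_j)\geq(\theta/4\pi)^{d/k}.\]

Apply \eqref{eq:conc} to $f=\dist(\cdot,N_j)$, with $r=\int f$. We obtain
\[c_1\left(\int f\right)^2\leq\frac{\log(4\pi/\theta)}{k}+\frac{\log2}{n^2}.\]
We fix $k$ so that this forces $\int f<\theta/2$ for $n$ large. The set
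$\{f<\theta\}$ then has measure greater than $1/2$, and so every element of $G$
is a product of two of its elements. It follows that every element of $G$ is
within $6\theta<\eta_0$ of $W_{2\ell}(S_j)$.

We have shown that $\min_jL(S_j)\leq2\ell$ with probability $1-o(1)$. Since $L$
is invariant under conjugation, the $L(S_j)$ are independent copies of
$L(S_\delta)$. Hence $\Prob(L(S_\delta)>2\ell)^k=o(1)$. As $k$ is a constant, we
are done.
\end{proof}

\section{Diameter and spectral gaps}\label{sec:diam}

It remains to pass from $L(S)$ to $\diam_\epsilon(S)$. The usual Solovay--Kitaev
argument rests on the inequality $\|XY\|\leq\|X\|\|Y\|$, whose analogue for
$|\cdot|$ fails by a factor of up to $\sqrt n$. Conjugation by a short random
word restores it on average.

\begin{prop}\label{prop:refine}
If the absolute constant $\eta_0$ is small enough, then every pair $S$ with
$\gamma_1(S)\geq\gamma$ satisfies
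\[\diam_\epsilon(S)\ll(L(S)+m)(\log(n/\epsilon))^{O(1)}
\qquad\text{for all $0<\epsilon\leq1/2$.}\]
\end{prop}
\begin{proof}
We work in $\Un(n)$, with distances measured by $|\cdot|$, and we write
$[u,v]=uvu^{-1}v^{-1}$. Let $A=\Un(1)\cdot W_\ell(S)$, where $\ell\geq m$ and
$\Un(1)$ denotes the scalars. Suppose that $A$ is an $\eta$-net in $\Un(n)$, with
$\eta\leq\eta_0$. We will show that the set $A^{33}$ of products of $33$ elements
of $A$ is an $O(\eta^{9/8})$-net.

\emph{Spreading out the errors.} Let $a$ be the value at $S$ of a short random
word. If $H$ is positive semidefinite, then its traceless part $H_0$ satisfies
$|H_0|\leq|H|\leq\tr(H)/\sqrt n$. By \eqref{eq:design} with $t=1$, we have
$\|\E\,aH_0a^{-1}\|\leq n^{-10}\tr(H)$, and so
\begin{equation}\label{eq:twirl}
\|\E\,aHa^{-1}\|\leq2\tr(H)/n .
\end{equation}

Choose a Borel map $\phi:\Un(n)\to A$ with $|\phi(y)-y|\leq\eta$ for all $y$. Let
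$u\in\Un(n)$ be given. Take $y$ Haar-distributed in $\Un(n)$ and independent of
$a$, and put
\[y_1=a^{-1}ya,\qquad y_2=a^{-1}y^{-1}ua,\qquad
\tilde u=a\,\phi(y_1)\phi(y_2)\,a^{-1}\in A^4 .\]
Then $\tilde u=e_1ue_2$, where $e_1=a\phi(y_1)y_1^{-1}a^{-1}$ and
$e_2=ay_2^{-1}\phi(y_2)a^{-1}$. Each of $y_1$, $y_2$, taken by itself, is
independent of $a$. Hence, by \eqref{eq:twirl}, the matrix
$(e_i-1)^*(e_i-1)=(e_i-1)(e_i-1)^*$ has an expected value of operator norm at
most $2\eta^2$. Since
\[\tilde u-u=(e_1-1)ue_2+u(e_2-1)=e_1u(e_2-1)+(e_1-1)u,\]
it follows that, for every fixed matrix $M$,
\begin{equation}\label{eq:mult}
\E|M(\tilde u-u)|\leq3\eta|M|,\qquad\E|(\tilde u-u)M|\leq3\eta|M| .
\end{equation}

\emph{Taking commutators.} Let $u,v\in\Un(n)$ satisfy $|u-1|,|v-1|\leq\omega$.
Construct $\tilde u$ and $\tilde v$ as above, independently of each other. Write
$\{X,Y\}=XY-YX$, so that $[u,v]=1+\{u,v\}u^*v^*$. Then
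\[\begin{aligned}
[\tilde u,\tilde v]-[u,v]
&=\left(\{\tilde u-u,\tilde v-1\}+\{u-1,\tilde v-v\}\right)\tilde u^*\tilde v^*\\
&\quad+\{u,v\}(\tilde u-u)^*\tilde v^*+\{u,v\}u^*(\tilde v-v)^* .
\end{aligned}\]
We have $|\{u,v\}|\leq2\omega$ and $\E|\tilde v-1|\leq\omega+3\eta$. Apply
\eqref{eq:mult} to each term, conditioning on $\tilde v$ in the first and taking
adjoints in the last two. We get
$\E|[\tilde u,\tilde v]-[u,v]|\ll\eta(\omega+\eta)$. Therefore $[u,v]$ is within
$O(\eta(\omega+\eta))$ of $A^{16}$.

Now let $y\in\Un(n)$ be arbitrary. We can write $y=zx$ with $x\in A$ and
$|z-1|\leq\eta$. By Lemma~\ref{lem:comm}(b) in Appendix~\ref{sec:comm}, $z$ is
within $O(\eta^{5/4})$ of a scalar times a product of two commutators with
$\omega\ll\eta^{1/8}$. Hence $y$ is within $O(\eta^{9/8})$ of $A^{33}$, as we
wished.

\emph{Iterating.} We fix $\eta_0$ so small that this $O(\eta^{9/8})$ is at most
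$\eta^{17/16}$. Start with $\ell=\max(L(S),m)$, which we may assume to be finite.
After $j$ steps, the length is $33^j\ell$ and the mesh is $\eta_0^{(17/16)^j}$.
Thus, for some $\ell'\ll\ell(\log(n/\epsilon))^{O(1)}$, the mesh of
$\Un(1)\cdot W_{\ell'}(S)$ is at most $\epsilon/(8\sqrt n)$, and hence at most
$\epsilon/8$ in operator norm.

Finally, every element of $G$ is a product of two commutators, by
Lemma~\ref{lem:comm}(a). We approximate their four entries. Commutators are not
affected by scalars, and so we obtain an element of $W_{8\ell'}(S)$ within
$\epsilon$ of the given one in operator norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
Let $\delta_0=c_0\gamma^2n^{-7}$. Since $G$ is compact, each set
$\{S:L(S)\leq\ell\}$ is open. Hence $L$ attains a maximum, possibly $\infty$, on
every non-empty compact set of pairs.

Let $\Omega_1$ be the compact set of pairs with $\gamma_2\geq\gamma$. As long as
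$\Omega_j$ is non-empty, let $S_j$ maximize $L$ on $\Omega_j$, and put
\[\Omega_{j+1}=\{S\in\Omega_j:\rho(S,S_j)\geq\delta_0\}.\]
The pairs $S_j$ are $\delta_0$-separated, so the process stops. Let $\mathcal E$
be the set of all the $S_j$.

Let $S\in\Omega_1$ with $\rho(S,\mathcal E)>0$, and let $j$ be such that
$S\in\Omega_j\setminus\Omega_{j+1}$. Then $L(S)\leq L(S_j)$ and
$\rho(S,\mathcal E)\leq\rho(S,S_j)<\delta_0$. By Proposition~\ref{prop:two},
\[L(S)=\min(L(S),L(S_j))\ll n^6m/\rho(S,\mathcal E).\]
Since $m\ll\gamma^{-1}\log n$, Proposition~\ref{prop:refine} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
By Proposition~\ref{prop:gap2} in Appendix~\ref{sec:gap2}, we have
$\gamma_2(S)\geq\gamma$ with probability at least $1-p/2$, where $\gamma$ is a
constant times $(\sigma p)^8n^{-66}$. Take $\mathcal E$ as in
Theorem~\ref{thm:det} for this $\gamma$, and let $\delta_0=c_0\gamma^2n^{-7}$.
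The products of two balls of radius $\delta_0/4$ centered at the elements of
$\mathcal E$ are disjoint. By \eqref{eq:ball}, it follows that
$\#\mathcal E\leq(8\pi/\delta_0)^{2d}$.

Let $0<\delta\leq1$ and $S_0\in\mathcal E$. If $\rho(S,S_0)<\delta$, then each
entry of $S$ is within $3\delta$ of the corresponding entry of $xS_0x^{-1}$, for
some $x$ in a fixed $\delta$-net of $G$. By \eqref{eq:ball}, the set of such
pairs has Haar measure at most $(4\pi/\delta)^d(6\sqrt n\,\delta)^{2d}$. The law
of $S$ has density at most $(2\pi/\sigma)^{2d}$. Altogether,
\[\Prob(\rho(S,\mathcal E)<\delta)\leq
\left(O\left(\frac{n\delta}{\delta_0^2\sigma^2}\right)\right)^d .\]
This is at most $p/2$ when $\delta$ is a small constant times
$p\,\delta_0^2\sigma^2/n$. Both $1/\gamma$ and $1/\delta$ are bounded by a
constant times a power of $n/(\sigma p)$, and so the result follows from
Theorem~\ref{thm:det}.
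\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
With probability $1-o(1)$, we have $\|X\|,\|X'\|\ll1$, as in the proof of
Proposition~\ref{prop:many}. In that case
$\gamma_1(S_\delta)\geq\gamma-O(\delta)\geq\gamma/2$. The first statement now
follows from Propositions~\ref{prop:many} and~\ref{prop:refine}.

If $S$ is Haar-random, then $\gamma_4(S)\geq1/10$ with probability $1-o(1)$, by
\eqref{eq:hh}. Moreover, $S_\delta$ is again Haar-random. We obtain the second
statement by taking $\delta=1/(n(\log n)^3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gap}]
We use the standard comparison between diameter and gap. Let
$D=\diam_{1/(4t)}(S)$. Let $v$ be a unit eigenvector of the averaging operator,
orthogonal to the $G$-invariant vectors, with eigenvalue $1-\gamma_t(S)$. Then
\[|\pi_t(g)v-v|^2+|\pi_t(h)v-v|^2=4\gamma_t(S).\]
Since $\|\pi_t(x)-\pi_t(y)\|\leq2t\|x-y\|$, every $x\in G$ satisfies
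\[|\pi_t(x)v-v|\leq2D\sqrt{\gamma_t(S)}+1/2.\]
The average of $\pi_t(x)v$ over $G$ is zero, and so the right side is at least
$1$. Hence $\gamma_t(S)\geq1/(16D^2)$. Now apply Theorems~\ref{thm:det}
and~\ref{thm:smooth}.
\end{proof}

\appendix

\section{Small unitaries as products of commutators}\label{sec:comm}

Part (a) of the following lemma is standard. In part (b) we must allow for the
fact that a matrix with $|z-1|$ small may have a few eigenvalues far from $1$.

\begin{lem}\label{lem:comm}
\emph{(a)} Let $\alpha_1,\dots,\alpha_q\in[-\alpha,\alpha]$ have sum zero. Then
$\diag(e^{i\alpha_j})=[u_1,v_1][u_2,v_2]$, where the $u_i,v_i\in\SU(q)$ are
within $O(\sqrt\alpha)$ of $1$ in operator norm. In particular, every element of
$\SU(q)$ is a product of two commutators.

\emph{(b)} Let $z\in\Un(n)$ satisfy $|z-1|\leq\eta\leq1/10$. Then $z$ is within
$O(\eta^{5/4})$, in the norm $|\cdot|$, of a unitary scalar times
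$[u_1,v_1][u_2,v_2]$, where $u_i,v_i\in\Un(n)$ and
$|u_i-1|,|v_i-1|\ll\eta^{1/8}$.
\end{lem}
\begin{proof}
(a) Reorder the $\alpha_j$ so that all partial sums $\varphi_j$ lie in
$[-\alpha,\alpha]$; it is enough always to choose a term whose sign is opposite
to that of the current sum. Our matrix is the product, over $1\leq j<q$, of the
matrices that act as $\diag(e^{i\varphi_j},e^{-i\varphi_j})$ on the coordinates
$j$, $j+1$. The factors with $j$ odd occupy disjoint $2\times2$ blocks, and so do
those with $j$ even. It remains to recall that an element of $\SU(2)$ within
$\alpha$ of $1$ is the commutator of two elements within $O(\sqrt\alpha)$ of $1$
\cite[\S4]{DN}.

(b) We may assume that $z=\diag(e^{i\theta_j})$ with $|\theta_j|\leq\pi$, so that
$\sum\theta_j^2\leq3n\eta^2$. If $\eta\leq n^{-2/3}$, then
$|\theta_j|\ll\eta^{1/4}$ for all $j$. We subtract the mean of the $\theta_j$ and
apply (a).

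Suppose that $\eta>n^{-2/3}$. Let $q=\lceil\eta^{1/2}n\rceil$; then
$q\leq2\eta^{1/2}n<n$. Split $z$ into a block containing the $q$ largest angles
and a block containing the rest. In the second block,
$\theta_j^2\leq3n\eta^2/q\leq3\eta^{3/2}$. Multiply $z$ by a scalar so that the
angles in the second block sum to zero. Then multiply the first block by
$e^{i\psi/q}$, with $|\psi|\leq\pi$, so that its determinant becomes $1$. This
last change has norm at most
\[\frac\pi q\sqrt{\frac qn}\leq\frac{\pi}{\eta^{1/4}n}\leq\pi\eta^{5/4}.\]
Now apply (a) to each block. The resulting $u_i$, $v_i$ are within
$O(\sqrt{q/n}+\eta^{3/8})=O(\eta^{1/4})$ of $1$ in the norm $|\cdot|$.
\end{proof}

\section{The spectral gap in degree $2$ of a perturbed pair}\label{sec:gap2}

We first give a criterion for a gap, and then check that a perturbed pair is
likely to meet it.

\begin{lem}\label{lem:crit}
Let $\kappa>0$. Suppose that, in some orthonormal basis,
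\begin{enumerate}
\item[(i)] $g=\diag(\lambda_1,\dots,\lambda_n)$, and the $n(n-1)+1$ numbers $1$
and $\lambda_i/\lambda_j$ \emph{(}$i\neq j$\emph{)} are at distance at least
$\kappa$ from each other;
\item[(ii)] all entries of $h$ have modulus at least $\kappa$.
\end{enumerate}
Then $\gamma_2(g,h)\gg\kappa^8/n^2$.
\end{lem}
\begin{proof}
Note that (ii) implies $n\kappa^2\leq1$. The representation $\pi_2$ is isomorphic
to $\End(\C\oplus\g_\C)$. Since $\g_\C$ embeds in $\End(\g_\C)$, every
non-trivial constituent of $\pi_2$ occurs in $\End(\g_\C)$, where the invariant
vectors are the scalars.

Write $\|\cdot\|_2$ for the Hilbert--Schmidt norm on $\End(\g_\C)$, and put
$\omega=2\sqrt{\gamma_2(g,h)}$. Taking an eigenvector, we get a traceless
$T\in\End(\g_\C)$ with $\|T\|_2=1$ such that $\|TR-RT\|_2\leq\omega$ for both
$R=\Ad(g)$ and $R=\Ad(h)$. From now on, $R=\Ad(h)$.

Decompose $\g_\C$ into the space $\mathfrak t$ of traceless diagonal matrices and
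the lines spanned by the matrix units $E_{ij}$, $i\neq j$. Let $T_0$ be the
block-diagonal part of $T$. By (i), $\|T-T_0\|_2\leq\omega/\kappa$, and so
$\|T_0R-RT_0\|_2\leq3\omega/\kappa$.

By (ii), the entry of $R$ between any two of the $E_{ij}$ has modulus at least
$\kappa^2$. Hence the scalars by which $T_0$ acts on the lines differ from each
other by at most $3\omega/\kappa^3$. Let $\tau$ be one of them. We can write
$T_0-\tau=T_1+T_2$, where $T_1$ is supported on the block $\mathfrak t$ and
$\|T_2\|_2\leq3n\omega/\kappa^3$. It follows that
$\|RT_1-T_1R\|_2\leq9n\omega/\kappa^3$.

Let $Q$ be the projection onto $\mathfrak t^\perp$. For $D\in\mathfrak t$, the
diagonal of $RD$ is obtained from that of $D$ by applying the matrix
$(|h_{ij}|^2-\kappa^2)_{i,j}$, because $D$ is traceless. This matrix has
non-negative entries, and its rows and columns sum to $1-n\kappa^2$; so its norm
is at most $1-n\kappa^2$. Therefore $|QRD|\geq\kappa|D|$. Since $QT_1=0$, we get
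\[\kappa\|T_1\|_2\leq\|QRT_1\|_2=\|Q(RT_1-T_1R)\|_2\leq9n\omega/\kappa^3 .\]
Adding up, $1\leq\|T-\tau\|_2\leq13n\omega/\kappa^4$.
\end{proof}

\begin{prop}\label{prop:gap2}
Let $S=(g,h)$ be as in Theorem~\ref{thm:smooth}. With probability at least
$1-p/2$, we have $\gamma_2(S)\gg(\sigma p)^8n^{-66}$.
\end{prop}
\begin{proof}
We will show that each condition in Lemma~\ref{lem:crit} fails with probability
$O(n^8\kappa/\sigma)$. The proposition then follows on taking $\kappa$ to be a
small constant times $\sigma p/n^8$.

Let $B$ be a ball of radius $\sigma$, let $r=\sigma/n^2$, and let $B^+$ be the
concentric ball of radius $\sigma+2r$. By the Bishop--Gromov inequality,
$\vol(B^+)\leq e^2\vol(B)$.

\emph{Condition (i).} By the Weyl integration formula, Haar measure is the image
of $J(t)\,dt\,dx$ under $(t,x)\mapsto xtx^{-1}$. Here $t$ runs over the diagonal
torus, $x$ runs over $G$, and $J(t)=\prod_{i<j}|t_i-t_j|^2/n!$. If (i) fails,
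then $|\chi(t)-1|<\kappa$ for one of at most $n^4$ non-trivial characters $\chi$
of the torus.

Fix $\chi$. The circles $t_\theta=\exp(i\theta(E_{jj}-E_{ll}))$ generate the
torus, and so $\chi$ is non-trivial on one of them. For each $t$, the set of
$\theta\in[-r,r]$ with $|\chi(tt_\theta)-1|<\kappa$ then has measure $O(\kappa)$.

The function $\theta\mapsto J(tt_\theta)$ is a non-negative trigonometric
polynomial of degree at most $2n$. In terms of $y=\tan(\theta/2)$, it is a
polynomial of degree at most $4n$ divided by $(1+y^2)^{2n}$, and this denominator
is bounded for $|\theta|\leq r$. By Markov's inequality for the derivative of a
polynomial, the maximum of the function on $[-r,r]$ is $O(n^2)$ times its mean.
So the bad values of $\theta$ account for a proportion $O(n^2\kappa/r)$ of
$\int_{-r}^rJ(tt_\theta)\,d\theta$.

If the arc $\{xtt_\theta x^{-1}:|\theta|\leq r\}$ meets $B$, then it lies in
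$B^+$. Integrating over $t$ and $x$, we see that the part of $B$ that is bad for
$\chi$ has measure $O(n^2\kappa/r)\vol(B^+)$. Summing over $\chi$ gives the
required bound.

\emph{Condition (ii).} Fix $g$ and an orthonormal eigenbasis for it. We may
assume that $\kappa<n^{-1/2}$. If (ii) fails, then $h$ lies in one of the at most
$n^3$ sets
\[\mathcal Z=\{x\in G:|x_{ij}|<\kappa,\ |x_{lj}|\geq n^{-1/2}\},\qquad l\neq i .\]
Let $R_\theta$ be the rotation by $\theta$ in the coordinates $i$, $l$. If
$x\in\mathcal Z$, then $|(R_\theta x)_{ij}|\geq n^{-1/2}|\sin\theta|-\kappa$.
Hence, for any $x\in G$, the set of $\theta\in[-r,r]$ with
$R_\theta x\in\mathcal Z$ has diameter $O(\kappa\sqrt n)$. If $R_\theta x\in B$
for some $|\theta|\leq r$, then $x\in B^+$. Integrating over $x$, we get
\[2r\vol(\mathcal Z\cap B)\ll\kappa\sqrt n\,\vol(B^+).\]
Thus (ii) fails with probability $O(n^6\kappa/\sigma)$.
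\end{proof}

\end{document}
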